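\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Resonances of perturbed Coulomb Hamiltonians]{Sharp resonance counting for compactly supported perturbations of Coulomb Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the resonances of $-\Delta+Z/|x|+V$ on $\R^n$, where $n\ge 3$ is odd and $V$ is real, bounded and compactly supported. When $Z\ne0$ and $V\neq 0$ has a fixed sign, we show that on every non-physical sheet the number of resonances of modulus at most $r$ lies between two positive multiples of $r^n$. No symmetry, regularity or genericity is assumed. The potential may also change sign inside a layer on which it has a strict sign. For $Z=0$ we obtain the weaker lower bound $cr^{n-1}$, which extends the bound of Lax--Phillips and Vasy to such sign-changing potentials.
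\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $n\ge 3$ be odd, let $Z\in\R$, and let $V\in L^\infty(\R^n,\R)$ be compactly supported. We consider the self-adjoint operators
\[
H_0=-\Delta+\frac{Z}{|x|},\qquad H=H_0+V,
\]
with domain $H^2(\R^n)$. For $n=3$, the operator $H$ describes a charged particle scattered by a charged target, with an additional interaction $V$ of finite range.

Let $B=\{|x|<R\}$ be a ball containing $\supp(V)$, and let $\Lambda$ be the logarithmic cover of $\{\lambda\in\C:|\lambda|>|Z|+3\}$. Its sheets are
\[
\Lambda_m=\{\lambda\in\Lambda: m\pi<\arg\lambda<(m+1)\pi\},\qquad m\in\Z.
\]
The cut-off resolvent $1_B(H-\lambda^2)^{-1}1_B$ continues meromorphically from $\Lambda_0$ to $\Lambda$, see Section \ref{sec_det}, and its poles are the resonances of $H$. The sheet $\Lambda_{-1}$ is the lower half-plane reached through the positive real axis. We denote by $N_m(r)$ the number of resonances in $\Lambda_m$ with $|Z|+4\le|\lambda|\le r$, counted with multiplicity. A disc about the origin is removed because the poles of the Coulomb problem accumulate there.

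The problem studied here is that of bounding $N_m(r)$ from below. When $Z=0$, the resolvent is single-valued and $N_{-1}(r)=\mathcal{O}(r^n)$ by \cite{Zw_upper}. Whether a matching lower bound holds for real potentials is a long-standing question, see \cite{CH_survey, Cunningham, Zw_survey}. We shall answer it affirmatively, for every $Z\ne0$, under the following sign condition.

\begin{itemize}
\item[\textbf{(S)}] There are $\epsilon\in\{1,-1\}$, $c_0>0$, a bounded open set $D\subset\R^n$, possibly empty, and an open set $\cU\supset\p D$, such that
\[
\epsilon V\ge 0\quad\textrm{a.e. in }\R^n\setminus D,\qquad \epsilon V\ge c_0\quad\textrm{a.e. in }\cU.
\]
\end{itemize}

Every potential of fixed sign satisfies (S), with $D=\cU=\emptyset$. When $D\neq\emptyset$, nothing is required of $V$ in $D\setminus\cU$. Thus a well enclosed by a barrier is allowed, and so is an attractive well with a repulsive core. Our main result is as follows.

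\begin{thm}
\label{thm_main}
Let $n\ge3$ be odd and let $Z\in\R\setminus\{0\}$. Let $V\in L^\infty(\R^n,\R)$ be compactly supported and non-zero, and assume that \emph{(S)} holds. Then for each $m\in\Z\setminus\{0\}$ there are $C,r_0>0$ such that
\[
\frac{1}{C}\,r^n\le N_m(r)\le C r^n,\qquad r\ge r_0.
\]
\end{thm}

Notice that the lower bound holds for all large $r$, and not only along a sequence. The charge may be arbitrarily small and of either sign. The set where $V\ne0$ may be any bounded set of positive measure, in any position relative to the origin.

The constants in Theorem \ref{thm_main} depend on $Z$, and the proof does not give the bound $r^n$ when $Z=0$. In that case we have the following weaker result.

\begin{thm}
\label{thm_main_2}
Let $n\ge3$ be odd and let $Z=0$. Let $V\in L^\infty(\R^n,\R)$ be compactly supported, and assume that \emph{(S)} holds with $D\ne\emptyset$. Then there is $c>0$ such that for all large $r$, the operator $-\Delta+V$ has at least $cr^{n-1}$ resonances, counted with multiplicity, in the segment $\{-i\sigma:0<\sigma\le r\}$.
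\end{thm}

Let us recall the earlier work, which concerns $Z=0$. In odd dimensions the order $r^n$ is attained by certain radial potentials \cite{Stefanov, Zw_radial}. It is attained, in the sense of an upper limit, by generic potentials \cite{Ch_scv, CH_generic, Cunningham, Dinh_Vu}. These genericity results do not decide the question for a given non-radial $V$. Complex potentials may have no resonances at all \cite{Ch_none}. For a non-zero real $V\in C_0^\infty(\R^n)$, one has $\limsup N_{-1}(r)/r>0$ by \cite{SaBarreto}. When $V$ or $-V$ is bounded below by a positive multiple of the characteristic function of a ball, Lax and Phillips \cite{Lax_Phillips} and Vasy \cite{Vasy} found $cr^{n-1}$ purely imaginary resonances. Theorem \ref{thm_main_2} extends their result to potentials that change sign, and its proof uses their idea of counting eigenvalue crossings.

The closest predecessor of Theorem \ref{thm_main} is the work of Christiansen \cite{Ch_even} in even dimensions. For potentials as in \cite{Lax_Phillips, Vasy}, she proved that $\limsup\log N_m(r)/\log r=n$ on each non-physical sheet. We follow the outline of \cite{Ch_even, CH_even}: the resonances are the zeros of a determinant, which is bounded from below at negative energies. What makes this work in even dimensions is that the jump of the free resolvent between two sheets is then skew-adjoint. In odd dimensions the jump is self-adjoint, and the determinant has zeros at negative energies.

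Our starting point is that a Coulomb tail multiplies this self-adjoint jump by a scalar whose imaginary part is a non-zero multiple of $Z$. The logarithmic branching of the Coulomb wave functions, which produces this scalar, is classical. The imaginary part is small compared with the real part, but it keeps each factor of the determinant polynomially far from zero. The main task is then to show that the jump has many exponentially large singular values on every set of positive measure. Translation invariance is lost, so the comparison with a radial potential used in \cite{Ch_even, Lax_Phillips, Vasy} is not available. We work instead with the formula of Hostler and Pratt \cite{Hostler, Hostler_Pratt} for the Coulomb Green function. It allows us to approximate the jump by a kernel which is holomorphic at $|x|=\infty$, where it can be diagonalized explicitly. The resulting bound is carried back to the support of $V$ by propagation of smallness.

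The paper is organized as follows. Section \ref{sec_prelim} contains the continuation of the Coulomb resolvent and a high energy estimate for it. The determinant is introduced in Section \ref{sec_det}. In Section \ref{sec_pos} we use (S) to reduce it to the determinant of a self-adjoint operator. Theorem \ref{thm_main} is proved in Section \ref{sec_proof}, and Theorem \ref{thm_main_2} in Section \ref{sec_proof_2}. Appendix \ref{app_zeros} is devoted to counting zeros in a half-plane, and Appendix \ref{app_asym} to an asymptotic expansion with exponentially small remainder.

\section{Preliminaries}
\label{sec_prelim}

We write $\lambda=e^{i\pi/2}\sigma$, so that $\Lambda_0$ corresponds to $|\arg\sigma|<\pi/2$, and we set
\[
a=\frac{Z}{2\sigma},\qquad \nu=\frac{n-3}{2}.
\]
We always have $|\sigma|\ge|Z|+1$, so that $|a|<1/2$. The positive constants $c$, $C$ are independent of $\sigma$ and may change from line to line. The singular values of a compact operator $T$ are denoted by $\mu_1(T)\ge\mu_2(T)\ge\dots$, and $(x)_j=x(x+1)\cdots(x+j-1)$. We shall use the standard bound $H_0\ge-Z^2/4$.

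\subsection{Coulomb wave functions}

On functions $r^{-(n-1)/2}f(r)Y(\theta)$, where $Y$ is a spherical harmonic of degree $l$, the operator $H_0$ acts as
\[
h_\ell=-\p_r^2+\frac{\ell(\ell+1)}{r^2}+\frac{Z}{r},\qquad \ell=l+\nu,
\]
in $L^2(0,\infty)$. In terms of the Kummer functions $M$ and $U$, see \cite[Chapter 13]{DLMF}, the equation $(h_\ell+\sigma^2)f=0$ has the solutions
\begin{align*}
\varphi_\ell(r,\sigma)&=r^{\ell+1}e^{-\sigma r}M(\ell+1+a,2\ell+2,2\sigma r),\\
\psi_\ell(r,\sigma)&=\frac{\Gamma(\ell+1+a)(2\sigma)^{2\ell+1}}{(2\ell+1)!}\,r^{\ell+1}e^{-\sigma r}U(\ell+1+a,2\ell+2,2\sigma r).
\end{align*}
As $r\to0$ we have $\varphi_\ell\sim r^{\ell+1}$ and $\psi_\ell\sim r^{-\ell}/(2\ell+1)$, so that $\varphi_\ell'\psi_\ell-\varphi_\ell\psi_\ell'=1$. The function $\varphi_\ell$ is even in $\sigma$, and is real for real $\sigma$. When $|\arg\sigma|<\pi/2$, the kernel of $(h_\ell+\sigma^2)^{-1}$ is
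\begin{equation}
\label{eq_g}
g_\ell(\sigma;r,r')=\varphi_\ell(\min(r,r'),\sigma)\,\psi_\ell(\max(r,r'),\sigma).
\end{equation}
This formula defines a holomorphic family of operators on $L^2(0,R)$ for all values of $\arg\sigma$. Let
\begin{equation}
\label{eq_kappa}
b_\ell=\frac{\prod_{j=1}^\ell(Z^2-4j^2\sigma^2)}{((2\ell+1)!)^2},\qquad
\kappa_m=\begin{cases}\pi Z(\cot\pi a+im),& m\textrm{ odd},\\ i\pi Zm,& m\textrm{ even}.\end{cases}
\end{equation}
When $Z=0$, the product $\pi Z\cot\pi a$ stands for its limit $2\sigma$. For fixed $m$ and large $|\sigma|$, we have $|\kappa_m|\le C|\sigma|$ and $|\kappa_{\pm1}|\ge|\sigma|$.

\begin{lem}
\label{lem_monodromy}
For $m\in\Z$ we have $\psi_\ell(r,e^{i\pi m}\sigma)=\psi_\ell(r,\sigma)+\kappa_m b_\ell\,\varphi_\ell(r,\sigma)$.
\end{lem}

\begin{proof}
We apply the connection formula \cite[(13.2.41)]{DLMF},
\[
\frac{M(\alpha,\beta,z)}{\Gamma(\beta)}=\frac{e^{\mp i\pi\alpha}}{\Gamma(\beta-\alpha)}U(\alpha,\beta,z)+\frac{e^{\pm i\pi(\beta-\alpha)}}{\Gamma(\alpha)}e^zU(\beta-\alpha,\beta,e^{\pm i\pi}z),
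\]
with $\alpha=\ell+1+a$ and $\beta=2\ell+2$. Since $a$ changes sign with $\sigma$, we get
\[
\psi_\ell(r,e^{\pm i\pi}\sigma)-\psi_\ell(r,\sigma)=(-1)^\ell e^{\pm i\pi a}\,\frac{\Gamma(\ell+1+a)\Gamma(\ell+1-a)(2\sigma)^{2\ell+1}}{((2\ell+1)!)^2}\,\varphi_\ell(r,\sigma).
\]
The product of the two Gamma functions equals $\frac{\pi a}{\sin\pi a}\prod_{j=1}^\ell(j^2-a^2)$. Hence the right hand side is $\pi Z(\cot\pi a\pm i)b_\ell\varphi_\ell$, which is the claim for $m=\pm1$. The general case follows by iteration, as $b_\ell\varphi_\ell$ is even in $\sigma$ and $\cot\pi a$ is odd.
\end{proof}

\subsection{The Coulomb resolvent}

Let $\cR_0(\sigma)$ and $J(\sigma)$ be the operators on $L^2(B)$ which act on each partial wave by the kernels \eqref{eq_g} and $b_\ell\varphi_\ell(r)\varphi_\ell(r')$, respectively. Thus $\cR_0(\sigma)=1_B(H_0+\sigma^2)^{-1}1_B$ when $|\arg\sigma|<\pi/2$. The operator $J(\sigma)$ is even in $\sigma$, and is self-adjoint for real $\sigma$.

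\begin{lem}
\label{lem_J_upper}
We have $\mu_j(J(\sigma))\le\exp(C|\sigma|-cj^{1/(n-1)})$.
\end{lem}

\begin{proof}
Since $|(\ell+1+a)_k|\le(2\ell+2)_k$, the power series of $M$ gives $|\varphi_\ell|\le r^{\ell+1}e^{3|\sigma|r}$. We also have $|b_\ell|\le(5|\sigma|^2)^\ell/(\ell!)^2$. Using $x^\ell/\ell!\le e^{ex-\ell}$ for $x\geq 0$, we obtain
\[
|b_\ell|\int_0^R|\varphi_\ell|^2dr\le e^{C|\sigma|-\ell}.
\]
On each partial wave $J(\sigma)$ has rank at most one, and there are $\mathcal{O}(L^{n-1})$ partial waves with $l\le L$. The claim follows.
\end{proof}

\begin{prop}
\label{prop_lap}
We have $\|\cR_0(\sigma)\|\le C/|\sigma|$ when $|\arg\sigma|\le\pi/2$ and $|\sigma|\ge|Z|+3$.
\end{prop}

\begin{proof}
It suffices to estimate $g_\ell(\sigma)$ uniformly in $\ell$. Let first $\sigma=-i\lambda$, with $\lambda$ real and $|\lambda|\ge|Z|+1$. We use a one-dimensional form of the multiplier of Morawetz and Ludwig \cite{Morawetz_Ludwig}. Let $f\in C_0^\infty(0,R)$, $u=g_\ell(\sigma)f$ and $v=e^{-i\lambda r}u$, defined on $(0,\infty)$. Then
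\[
-v''-2i\lambda v'+\Big(\frac{\ell(\ell+1)}{r^2}+\frac Zr\Big)v=e^{-i\lambda r}f.
\]
As $a$ is purely imaginary, the asymptotics $U(\alpha,\beta,z)\sim z^{-\alpha}$ show that $|v(r)|$ has a limit $v_\infty$ as $r\to\infty$, and that $v'=\mathcal{O}(1/r)$. We multiply by $2r\overline{v'}$, take the real part and integrate, to get
\begin{equation}
\label{eq_ML}
\int_0^\infty|v'|^2dr+\ell(\ell+1)\int_0^\infty\frac{|v|^2}{r^2}dr+Zv_\infty^2=2\Re\int_0^Rre^{-i\lambda r}f\,\overline{v'}\,dr.
\end{equation}
Let $\|\cdot\|$ be the norm in $L^2(0,R)$. Since $(\Im\overline uu')'=-\Im(f\overline u)$, we have $|\Im\overline uu'|\le\|f\|\|u\|$ on $(0,\infty)$. Letting $r\to\infty$ gives $|\lambda|v_\infty^2\le\|f\|\|u\|$. Hence \eqref{eq_ML} implies that
\[
\|v'\|^2\le4R^2\|f\|^2+2|Z|\,\|f\|\|u\|.
\]
Now $|v'|^2=|u'|^2+\lambda^2|u|^2-2\lambda\Im\overline uu'$, and therefore
\[
\lambda^2\|u\|^2\le4R^2\|f\|^2+(2|Z|+2R|\lambda|)\|f\|\|u\|.
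\]
Thus $\|g_\ell(\sigma)\|\le C/|\sigma|$ on the imaginary axis.

When $\Re\sigma>0$, the spectral theorem gives $\|g_\ell(\sigma)\|\le2/(|\sigma|\Re\sigma)$. This proves the claim for $\Re\sigma\ge1$. Finally, let $k\in\R$, $|k|\ge|Z|+2$. By the two bounds above, the function $(1+(\sigma-ik)^2)g_\ell(\sigma)$ has norm at most $C/|k|$ on the boundary of the rectangle $0\le\Re\sigma\le1$, $|\Im\sigma-k|\le1$. Here we use that the scalar factor is $\mathcal{O}(\Re\sigma)$ on the horizontal sides. The maximum principle gives the claim on the segment $\Im\sigma=k$. The proof is complete.
\end{proof}

By Lemma \ref{lem_monodromy},
\begin{equation}
\label{eq_jump}
\cR_0(e^{i\pi m}\sigma)=\cR_0(\sigma)+\kappa_m(\sigma)J(\sigma).
\end{equation}
Together with Lemma \ref{lem_J_upper} and Proposition \ref{prop_lap}, this shows that the operators $g_\ell(\sigma)$ are locally bounded on the whole cover of $\{|\sigma|>|Z|+3\}$, uniformly in $\ell$. Hence $\cR_0$ is holomorphic there. It is compact on the physical sheet, and therefore everywhere.

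\section{The determinant}
\label{sec_det}

Fix $\sigma_0>|Z|+4$ so large that $\|V\cR_0(\sigma)\|\le1/2$ on
\[
\Sigma=\{\sigma:|\arg\sigma|\le\pi/2,\ |\sigma|\ge\sigma_0\}.
\]
By analytic Fredholm theory, the cut-off resolvent $\cR=\cR_0(I+V\cR_0)^{-1}$ of $H$ is meromorphic on the whole cover. Since $(I+V\cR_0)^{-1}=I-V\cR$, the resonances are the points where $I+V\cR_0$ is not invertible. As usual, the multiplicity of a resonance is the multiplicity of this zero of $I+V\cR_0$ in the sense of Gohberg and Sigal, see \cite[Appendix C]{DZ}.

For $\sigma$ in a neighborhood of $\Sigma$, let
\begin{equation}
\label{eq_A}
A(\sigma)=(I+V\cR_0(\sigma))^{-1}V=V-V\cR(\sigma)V,
\end{equation}
and
\[
f_m(\sigma)=\det\big(I+\kappa_m(\sigma)A(\sigma)J(\sigma)\big).
\]
The operators $A(\sigma)$ are uniformly bounded on $\Sigma$. It follows from \eqref{eq_jump} that
\[
I+V\cR_0(e^{i\pi m}\sigma)=(I+V\cR_0(\sigma))\big(I+\kappa_mA(\sigma)J(\sigma)\big).
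\]
Hence the zeros of $f_m$ in the interior of $\Sigma$ correspond, with multiplicities, to the resonances $\lambda=e^{i\pi(m+1/2)}\sigma\in\Lambda_m$ with $|\lambda|>\sigma_0$. Only finitely many of the resonances counted by $N_m$ have $|\lambda|\le\sigma_0$, so we may increase $\sigma_0$ whenever it is convenient.

\begin{prop}
\label{prop_det_upper}
Let $m\in\Z$ and let $\sigma_0$ be large enough.
\begin{itemize}
\item[(i)] We have $\log|f_m(\sigma)|\le C|\sigma|^n$ on $\Sigma$.
\item[(ii)] On $\Sigma\cap i\R$ we have $f_m=e^g$, where $g$ is continuous and $|g(\sigma)|\le C|\sigma|^{n-2}$.
\end{itemize}
\end{prop}

\begin{proof}
By Weyl's inequality, $\log|f_m|\le\sum_j\log(1+C|\sigma|\mu_j(J))$. By Lemma \ref{lem_J_upper}, each term is $\mathcal{O}(|\sigma|)$, and for a suitable $C_1$,
\begin{equation}
\label{eq_tail}
\sum_{j>C_1|\sigma|^{n-1}}\mu_j(J(\sigma))\le Ce^{-|\sigma|}.
\end{equation}
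This proves (i).

When $\arg\sigma=\pi/2$, Proposition \ref{prop_lap} applies to both $\sigma$ and $e^{-i\pi}\sigma$. Hence \eqref{eq_jump} with $m=-1$ gives $\|J(\sigma)\|\le C|\sigma|^{-2}$. As $J$ is even, this holds on all of $\Sigma\cap i\R$. By \eqref{eq_tail}, the trace norm of $J$ is $\mathcal{O}(|\sigma|^{n-3})$ there. Thus $\kappa_mAJ$ has norm $\mathcal{O}(|\sigma|^{-1})$ and trace norm $\mathcal{O}(|\sigma|^{n-2})$, and we may take $g=\operatorname{tr}\log(I+\kappa_mAJ)$.
\end{proof}

\section{Positivity at negative energies}
\label{sec_pos}

In this section $Z\in\R$ is arbitrary, $\sigma>0$ is large, and $V$ satisfies (S). Notice that $D\cup\cU\subset B$. Let $X_\sigma\subset L^2(B)$ be the closed span of the functions $r^{-(n-1)/2}\varphi_\ell(r,\sigma)Y(\theta)$, and let $\Pi$ be the orthogonal projection onto $X_\sigma$. Then $J=\Pi J\Pi$.

The self-adjoint operator $A(\sigma)$ is indefinite when $V$ changes sign. However, it has a sign on $X_\sigma$, because the solutions of $(H_0+\sigma^2)v=0$ are small in the interior of $D$ compared with their size near $\p D$.

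\begin{prop}
\label{prop_pos}
For all large $\sigma>0$ and all $v\in X_\sigma$,
\[
\epsilon\,(A(\sigma)v,v)_{L^2(B)}\ge\frac12\int|V||v|^2dx.
\]
\end{prop}

\begin{proof}
By density, we may assume that $v$ is a finite combination of the functions above. Then $v\in H^1_{\textrm{loc}}(\R^n)$ is a weak solution of $(H_0+\sigma^2)v=0$. Choose a real $\chi\in C_0^\infty(D)$ equal to $1$ near the compact set $D\setminus\cU$, so that $\supp(\nabla\chi)\subset\cU$. Testing the equation with $\chi^2\overline v$, we get
\[
\Big(\sigma^2-\frac{Z^2}{4}\Big)\|\chi v\|_{L^2}^2\le\int\Big(|\nabla(\chi v)|^2+\Big(\frac{Z}{|x|}+\sigma^2\Big)|\chi v|^2\Big)dx=\int|\nabla\chi|^2|v|^2dx.
\]
As $|V|\ge c_0$ in $\cU$, it follows that
\[
\int_{D\setminus\cU}|v|^2dx\le C\sigma^{-2}\int|V||v|^2dx.
\]
Outside $D\setminus\cU$ we have $\epsilon V=|V|$, and hence
\[
\epsilon\int V|v|^2dx\ge(1-C\sigma^{-2})\int|V||v|^2dx.
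\]
Finally, $\|\cR(\sigma)\|\le2\sigma^{-2}$ for large $\sigma$, so the second term in \eqref{eq_A} contributes at most $C\sigma^{-2}\int|V||v|^2dx$.
\end{proof}

\begin{cor}
\label{cor_S}
Let $E\subset B$ be a measurable set on which $|V|$ is bounded below by a positive constant. For all large $\sigma>0$ there are a self-adjoint trace class operator $S(\sigma)$ and an operator $W(\sigma)$ on $L^2(B)$, with $\|W(\sigma)\|\le C$, such that the following holds.
\begin{itemize}
\item[(i)] The operators $AJ$ and $S$ have the same non-zero eigenvalues, with the same algebraic and geometric multiplicities. In particular, $f_m=\det(I+\kappa_mS)$.
\item[(ii)] We have $1_EJ1_E=\epsilon\,WSW^*$ and
\[
c\,\mu_j(1_EJ1_E)\le\mu_j(S)\le C\mu_j(J).
\]
\end{itemize}
\end{cor}

\begin{proof}
By Proposition \ref{prop_pos}, the operator $Q=\epsilon\,\Pi A\Pi$ satisfies $Q\ge c\,\Pi1_E\Pi\geq 0$. Set $S=\epsilon\,Q^{1/2}JQ^{1/2}$. For bounded operators $T_1$ and $T_2$, the products $T_1T_2$ and $T_2T_1$ have the same Jordan structure at each non-zero eigenvalue. Applying this twice, we pass from $AJ=AJ\Pi$ to $\Pi AJ=\epsilon\,QJ$, and then to $S$. This proves (i).

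Since $\|1_E\Pi u\|\le C\|Q^{1/2}u\|$ for all $u$, we can write $1_E\Pi=WQ^{1/2}$ with $\|W\|\le C$. Then $1_EJ1_E=1_E\Pi J\Pi1_E=\epsilon\,WSW^*$, and (ii) follows.
\end{proof}

\section{Resonances in the presence of a charge. Proof of Theorem \ref{thm_main}}
\label{sec_proof}

Throughout this section $Z\ne0$, and $\sigma>0$ is large. The key estimate is the following.

\begin{prop}
\label{prop_sing}
Let $E\subset B$ have positive measure. Then there is $c>0$ such that for all large $\sigma>0$,
\[
\mu_j(1_EJ(\sigma)1_E)\ge e^{c\sigma},\qquad1\le j\le c\,\sigma^{n-1}.
\]
\end{prop}

Its proof occupies Subsections \ref{sub_kernel}--\ref{sub_prop}.

\subsection{The kernel of the jump}
\label{sub_kernel}

For functions $f_1,f_2$ holomorphic in a disc or a half-plane, we write
\[
[f_1,f_2](z,z')=\frac{f_1(z)f_2(z')-f_2(z)f_1(z')}{z-z'}.
\]
This function is holomorphic and symmetric in $(z,z')$. By Cauchy's estimates, it is bounded on compact sets in terms of the bounds of $f_1$ and $f_2$ on slightly larger sets.

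For $x,y\ne0$, let
\[
r=|x|,\qquad r'=|y|,\qquad p=\frac12\Big(1+\frac{x\cdot y}{rr'}\Big),\qquad s_\pm=\frac{r+r'\pm|x-y|}{2}.
\]
Then
\begin{equation}
\label{eq_roots}
s_++s_-=r+r',\qquad s_+s_-=rr'p.
\end{equation}
We shall also use \eqref{eq_roots} to define the unordered pair $s_\pm$ when $p$ is complex.

\begin{lem}
\label{lem_kernel}
The kernel of $J(\sigma)$ is
\[
J(x,y)=(4\pi)^{-\nu-1}(rr')^{-(n-1)/2}\,\p_p^\nu F,\qquad F=rr'\,[\varphi_0,\varphi_0'](s_+,s_-).
\]
\end{lem}

\begin{proof}
Let first $n=3$. In our notation, the formula of Hostler and Pratt \cite{Hostler, Hostler_Pratt} states that the kernel of $(H_0+\sigma^2)^{-1}$ is
\[
\frac{\psi_0(s_+)\varphi_0'(s_-)-\psi_0'(s_+)\varphi_0(s_-)}{4\pi|x-y|}.
\]
We continue this identity from $\sigma$ to $e^{i\pi}\sigma$, for $x\ne y$, and subtract. By Lemma \ref{lem_monodromy} with $b_0=1$, and by \eqref{eq_jump}, we get $J(x,y)=(4\pi)^{-1}[\varphi_0,\varphi_0'](s_+,s_-)$. Comparing with the definition of $J$, we obtain
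\begin{equation}
\label{eq_F}
F=\sum_{\ell=0}^\infty b_\ell\,\varphi_\ell(r)\varphi_\ell(r')\,(2\ell+1)P_\ell(2p-1),
\end{equation}
where the $P_\ell$ are the Legendre polynomials. By the bounds in the proof of Lemma \ref{lem_J_upper}, the series converges locally uniformly for $p\in\C$.

For general $n$, the kernel of the projection onto the spherical harmonics of degree $l$ on $\mathbb{S}^{n-1}$ is
\[
(4\pi)^{-\nu-1}\,\p_p^\nu\big((2\ell+1)P_\ell(2p-1)\big),\qquad\ell=l+\nu.
\]
This follows from the rule $\frac{d}{dx}C_{l+1}^{(\alpha)}=2\alpha C_l^{(\alpha+1)}$ for the Gegenbauer polynomials. It remains to differentiate \eqref{eq_F}, which annihilates the terms with $\ell<\nu$.
\end{proof}

\subsection{A kernel which is holomorphic at infinity}
\label{sub_infty}

Let $x_0\ne0$ be a density point of $E$, and let $t_0=2/|x_0|$. Near $x_0$ we use the coordinates $X=(t,\xi)$, where $t=1/|x|$ and $\xi\in\R^{n-1}$ is the stereographic coordinate of $x/|x|$, with $\xi=0$ at $x_0/|x_0|$. If $y$ has the coordinates $X'=(t',\xi')$, then
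\begin{equation}
\label{eq_p}
p=\frac{1+2\xi\cdot\xi'+\xi^2\xi'^2}{(1+\xi^2)(1+\xi'^2)},\qquad\xi^2=\xi\cdot\xi.
\end{equation}
Let
\[
\Omega=\{(t,\xi)\in\C\times\C^{n-1}:|t|<t_0,\ |\xi|<\xi_0\},
\]
where $\xi_0\in(0,1/2)$ is so small that the function \eqref{eq_p} satisfies $|p-1|<1/4$ on $\Omega\times\Omega$. Fix a compact set $E_0\subset E$ of positive measure, so close to $x_0$ that $X(E_0)\subset\Omega$.

\begin{lem}
\label{lem_approx}
There are $c_1,c_2>0$ with the following property. For all large $\sigma$, there are a function $\omega\ge e^{c_1\sigma}$ on $E_0$, and a holomorphic function $\cK$ on $\Omega\times\Omega$ with $|\cK|\le C$, such that
\begin{equation}
\label{eq_approx}
J(x,y)=\omega(x)\omega(y)\big(\cK(X,X')+\mathcal{O}(e^{-c_2\sigma})\big),\qquad x,y\in E_0,
\end{equation}
and
\begin{equation}
\label{eq_at_infty}
\cK(0,\xi;0,\xi')=\alpha\,(1+2\xi\cdot\xi'+\xi^2\xi'^2)^{-\beta}.
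\end{equation}
Here $\beta=\nu+1-a$ and $\alpha=a(a-1)\cdots(a-\nu)$, so that $|\alpha|\ge c/\sigma$.
\end{lem}

\begin{proof}
We apply Proposition \ref{prop_asym} with $\delta=1/(8t_0)$. It gives a polynomial $\Theta$, with $\Theta(0)=1$ and $|\Theta(w)|\le2$ for $|w|\le8t_0$, such that
\[
\varphi_0(s)=\gamma e^{\sigma s}s^a\big(\Theta(1/s)+\mathcal{O}(e^{-c\sigma})\big),\qquad\gamma=\frac{(2\sigma)^{a-1}}{\Gamma(1+a)},
\]
locally uniformly in $\Re s>\delta$. Differentiating, we get
\[
\varphi_0'(s)-\sigma\varphi_0(s)=\gamma e^{\sigma s}s^a\big(\widetilde\Theta(1/s)+\mathcal{O}(e^{-c\sigma})\big),
\]
where $\widetilde\Theta(w)=aw\Theta(w)-w^2\Theta'(w)$.

By \eqref{eq_roots}, the numbers $w_\pm=1/s_\pm$ satisfy
\begin{equation}
\label{eq_w}
w_++w_-=\frac{t+t'}{p},\qquad w_+w_-=\frac{tt'}{p}.
\end{equation}
We use \eqref{eq_w} to define $w_\pm$ for all complex $t,t',p$ with $|t|,|t'|<t_0$ and $|p-1|<1/2$. Then $|w_\pm|\le6t_0$. Set
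\[
G(t,t',p)=-p^{a-1}[\Theta,\widetilde\Theta](w_+,w_-).
\]
The bracket is a symmetric polynomial in $w_\pm$. Hence $G$ is holomorphic in this region, and it is bounded there uniformly in $\sigma$. Since $\Theta(0)=1$, $\widetilde\Theta(0)=0$ and $\widetilde\Theta'(0)=a$, we have
\begin{equation}
\label{eq_G0}
G(0,0,p)=a\,p^{a-1}.
\end{equation}

When $x,y\in E_0$, the numbers $s_\pm$ lie in the interval $[1/(6t_0),2R]$. They remain in a fixed compact subset of $\{\Re s>\delta\}$ when $p$ is moved into a small complex neighborhood of its value. We now use that $[\varphi_0,\varphi_0']=[\varphi_0,\varphi_0'-\sigma\varphi_0]$, that $s_+-s_-=-(w_+-w_-)rr'p$, and \eqref{eq_roots}. For such $p$ we get
\[
F=\gamma^2e^{\sigma(r+r')}(rr')^a\big(G(t,t',p)+\mathcal{O}(e^{-c\sigma})\big).
\]
By Cauchy's estimates, this may be differentiated $\nu$ times in $p$. Lemma \ref{lem_kernel} then gives \eqref{eq_approx}, with
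\begin{align*}
\cK&=\big((1+\xi^2)(1+\xi'^2)\big)^{-\beta}\,(\p_p^\nu G)(t,t',p),\\
\omega&=(4\pi)^{-(\nu+1)/2}\,\gamma\,e^{\sigma|x|}\,|x|^{a-(n-1)/2}\,(1+\xi^2)^\beta,
\end{align*}
and $p$ as in \eqref{eq_p}. The lower bound for $\omega$ holds since $\gamma\ge c/\sigma$ and $|x|>1/t_0$ on $E_0$. Finally, \eqref{eq_at_infty} follows from \eqref{eq_p} and \eqref{eq_G0}.
\end{proof}

\subsection{Propagation of smallness. Proof of Proposition \ref{prop_sing}}
\label{sub_prop}

Let $\mathcal{H}$ be the space of holomorphic functions in $L^2(\Omega)$. Choosing an orthonormal basis, we identify $\mathcal{H}$ with $\ell^2$, and the function $\cK$ with a matrix $K$ satisfying $\|K\|\le C$. Transposes are taken with respect to the bilinear pairings in $\ell^2$ and $L^2$.

Let $\cQ:\mathcal{H}\to L^2(E_0)$ be the restriction map, so that $\cQ K\cQ^t$ is the operator on $L^2(E_0)$ with kernel $\cK$. For an integer $L\ge1$, let
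\[
\cP:\mathcal{H}\to\bigoplus_{k=0}^LL^2(\mathbb{S}^{n-2})
\]
send $f$ to the homogeneous Taylor components of $f(0,\cdot)$ of degrees $k\le L$, restricted to the unit sphere. The sphere carries the normalized measure.

We first compute $\cP K\cP^t$. By \eqref{eq_at_infty} and the generating function of the Gegenbauer polynomials, this operator is block diagonal, and its $k$th block has the kernel $(-1)^k\alpha\,C_k^{(\beta)}(\theta\cdot\theta')$. The connection formula \cite[(18.18.16)]{DLMF} reads
\[
C_k^{(\beta)}=\sum_{2i+l=k}\frac{(\beta)_{i+l}}{(\nu+1)_{i+l}}\,\frac{(\beta-\nu)_i}{i!}\,\mathcal{Z}_l,\qquad\mathcal{Z}_l=\frac{l+\nu}{\nu}C_l^{(\nu)}.
\]
Here $\mathcal{Z}_l(\theta\cdot\theta')$ is the kernel of the projection onto the spherical harmonics of degree $l$ on $\mathbb{S}^{n-2}$. When $\nu=0$, the formula is understood as a limit. Since $\beta=\nu+1-a$ and $|a|<1/2$, each coefficient is a product of $k$ factors which are at least $1/2$. The total rank is the dimension of the space of polynomials of degree at most $L$ in $n-1$ variables. Hence
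\begin{equation}
\label{eq_PKP}
\mu_j(\cP K\cP^t)\ge|\alpha|\,2^{-L},\qquad j\le\frac{L^{n-1}}{(n-1)!}.
\end{equation}

We shall use the following form of propagation of smallness. For each compact set $\Omega'\subset\Omega$ there are $C>0$ and $\vartheta\in(0,1)$ such that
\begin{equation}
\label{eq_smallness}
\sup_{\Omega'}|f|\le C\|f\|_{\mathcal{H}}^{1-\vartheta}\|f\|_{L^2(E_0)}^\vartheta,\qquad f\in\mathcal{H}.
\end{equation}
When $\Omega'$ is a small real ball about a density point of $X(E_0)$, this is the inequality for analytic functions and sets of positive measure given in \cite{Vessella} and \cite[Theorem 4]{AEWZ}. The two constants theorem then extends it from a real ball to any compact subset of $\Omega$.

By Cauchy's estimates and \eqref{eq_smallness}, we have $\|\cP\|\le C^L$ and
\[
\|\cP f\|\le C^L\|f\|^{1-\vartheta}\|\cQ f\|^\vartheta,
\]
where $C$ and $\vartheta$ do not depend on $L$. Let $T$ be a compact operator with values in $\mathcal{H}$. There is a subspace of codimension at most $j-1$ on which $\|\cQ Tu\|\le\mu_j(\cQ T)\|u\|$. The mini-max principle therefore gives
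\[
\mu_j(\cP T)\le C^L\|T\|^{1-\vartheta}\mu_j(\cQ T)^\vartheta.
\]
We apply this first to $T=K\cP^t$ and then to $T=K^t\cQ^t$. As singular values are invariant under transposition, we obtain
\[
\mu_j(\cP K\cP^t)\le C^L\mu_j(\cQ K\cP^t)^\vartheta\le C^L\mu_j(\cQ K\cQ^t)^{\vartheta^2},
\]
with a larger $C$ in the last step. Together with \eqref{eq_PKP}, this yields
\[
\mu_j(\cQ K\cQ^t)\ge\sigma^{-C_3}e^{-C_3L},\qquad j\le\frac{L^{n-1}}{(n-1)!},
\]
where $C_3$ is independent of $L$ and $\sigma$.

We now take $L=\lfloor\eta\sigma\rfloor$, where $\eta>0$ is so small that $C_3\eta<\min(c_1,c_2)$. For the same values of $j$ and for large $\sigma$, it follows from \eqref{eq_approx} that
\[
\mu_j(1_EJ1_E)\ge\mu_j(1_{E_0}J1_{E_0})\ge e^{2c_1\sigma}\big(\sigma^{-C_3}e^{-C_3\eta\sigma}-Ce^{-c_2\sigma}\big)\ge e^{c_1\sigma}.
\]
This completes the proof of Proposition \ref{prop_sing}.

\subsection{Lower bound for the determinant}

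\begin{prop}
\label{prop_det_lower}
Under the assumptions of Theorem \ref{thm_main}, we have
\[
\log|f_m(\sigma)|\ge c\,\sigma^n
\]
for all large $\sigma>0$.
\end{prop}

\begin{proof}
Since $V\ne0$, there is a set $E$ of positive measure as in Corollary \ref{cor_S}. Let $\tau_j\in\R$ be the eigenvalues of $S(\sigma)$, ordered so that $|\tau_j|=\mu_j(S)$. Then $f_m=\prod_j(1+\kappa_m\tau_j)$. By \eqref{eq_kappa} we have $\Im\kappa_m=\pi Zm\ne0$, while $|\kappa_m|\le C\sigma$. Hence for every real $\tau$,
\begin{equation}
\label{eq_factor}
|1+\kappa_m\tau|\ge\pi|Zm|\,|\tau|,\qquad|1+\kappa_m\tau|\ge|\kappa_m|\,|\Im\kappa_m^{-1}|\ge\frac c\sigma.
\end{equation}

We split the product into three parts.
\begin{itemize}
\item For $j\le c\sigma^{n-1}$, Corollary \ref{cor_S} and Proposition \ref{prop_sing} give $|\tau_j|\ge ce^{c\sigma}$, and we use the first bound in \eqref{eq_factor}.
\item For the remaining $j\le C_1\sigma^{n-1}$, we use the second bound in \eqref{eq_factor}.
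\item For $j>C_1\sigma^{n-1}$, it follows from \eqref{eq_tail} that $\sum_j|\kappa_m\tau_j|\le C\sigma e^{-\sigma}$.
\end{itemize}
Thus $\log|f_m(\sigma)|\ge c\sigma^n-C\sigma^{n-1}\log\sigma$, and the claim follows.
\end{proof}

By Propositions \ref{prop_det_upper} and \ref{prop_det_lower}, the function $f_m$ satisfies the assumptions of Proposition \ref{prop_zeros}. Hence the number of its zeros in $\Sigma\cap\{|\sigma|\le r\}$ lies between two positive multiples of $r^n$, for all large $r$. By Section \ref{sec_det}, this number differs from $N_m(r)$ by a constant. The proof of Theorem \ref{thm_main} is complete.

\begin{rem}
By \eqref{eq_factor}, there are no resonances of large modulus on the rays $\arg\lambda=(m+1/2)\pi$ when $Z\ne0$. Thus the purely imaginary resonances of Theorem \ref{thm_main_2} are a feature of the case $Z=0$.
\end{rem}

\section{Purely imaginary resonances. Proof of Theorem \ref{thm_main_2}}
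\label{sec_proof_2}

Let $Z=0$. Then $\kappa_{-1}=2\sigma$, and the real zeros $\sigma>\sigma_0$ of $f_{-1}$ correspond to the resonances $-i\sigma$. Since $D\ne\emptyset$, the open set $\cU$ is non-empty. After a translation, it contains a ball $E=\{|x|<\rho\}$.

The operator $1_EJ1_E$ is diagonal in the partial waves, with the eigenvalues $b_\ell\int_0^\rho\varphi_\ell^2dr$. We have
\[
b_\ell=(-1)^\ell\Big(\frac{(2\sigma)^\ell\,\ell!}{(2\ell+1)!}\Big)^2,\qquad\varphi_\ell(r)\ge r^{\ell+1},
\]
the latter because the power series of $\varphi_\ell$ has non-negative coefficients. As $(2\ell+1)!/\ell!\le(2\ell+1)^{\ell+1}$, it follows for large $\sigma$ that
\[
(-1)^\ell b_\ell\int_0^\rho\varphi_\ell^2dr\ge\frac{c}{\ell^3}\Big(\frac{2\sigma\rho}{2\ell+1}\Big)^{2\ell}\ge e^{c\sigma},\qquad\frac{\sigma\rho}{8}\le\ell\le\frac{\sigma\rho}{4}.
\]
Considering even and odd $\ell$ separately, we see that $1_EJ1_E$ has at least $c\sigma^{n-1}$ eigenvalues of each sign with modulus at least $e^{c\sigma}$.

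By Corollary \ref{cor_S} (ii), there is therefore a subspace of dimension at least $c\sigma^{n-1}$ on which $(SW^*u,W^*u)\le-e^{c\sigma}\|u\|^2$. The operator $W^*$ is injective on this subspace, and $\|W^*\|\le C$. By the mini-max principle, $S$ has at least $c\sigma^{n-1}$ eigenvalues below $-ce^{c\sigma}$.

Let $\mathfrak{n}(\sigma)$ be the number of eigenvalues of $T(\sigma)=2\sigma A(\sigma)J(\sigma)$ in $(-\infty,-1)$. By Corollary \ref{cor_S} (i), we have $\mathfrak{n}(\sigma)\ge c\sigma^{n-1}$ for large $\sigma$.

The compact operators $T(\sigma)$, $\sigma\ge\sigma_0$, are norm continuous in $\sigma$. They have real spectrum, and their non-zero eigenvalues are semisimple. Hence $\mathfrak{n}$ is locally constant away from the zeros of $f_{-1}=\det(I+T)$. Near a zero $\sigma_*$, it varies by at most $\dim\ker(I+T(\sigma_*))$, which does not exceed the order of the zero. Thus $f_{-1}$ has at least $\mathfrak{n}(r)-\mathfrak{n}(\sigma_0)\ge cr^{n-1}$ zeros in $[\sigma_0,r]$ when $r$ is large. The proof of Theorem \ref{thm_main_2} is complete.

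\begin{appendix}

\section{Counting zeros in a half-plane}
\label{app_zeros}

The following result plays the role of the complex analysis in \cite[Section 2]{Ch_even}. It gives the exact power of $r$, for all large $r$.

\begin{prop}
\label{prop_zeros}
Let $n\ge2$, and let $f$ be holomorphic in a neighborhood of $\Sigma=\{\Re\sigma\ge0,\ |\sigma|\ge\sigma_0\}$. Assume that
\begin{itemize}
\item[(i)] $\log|f(\sigma)|\le C|\sigma|^n$ on $\Sigma$;
\item[(ii)] $f=e^g$ on $\Sigma\cap i\R$, where $g$ is continuous and $|g(\sigma)|\le C|\sigma|^{n-1}$;
\item[(iii)] $\log|f(\sigma)|\ge c\sigma^n$ for all large $\sigma>0$.
\end{itemize}
Then the number $N(r)$ of zeros of $f$ in $\Sigma\cap\{|\sigma|\le r\}$ satisfies $r^n/C\le N(r)\le Cr^n$ for all large $r$.
\end{prop}

\begin{proof}
We may assume that $f$ has no zeros with $|\sigma|=\sigma_0$. The function
\[
I(r)=\int_{-\pi/2}^{\pi/2}\log|f(re^{i\theta})|\,d\theta
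\]
is continuous. When $f$ has no zeros on the half-circle of radius $r$, the quantity $rI'(r)$ is the variation of $\arg f$ along this half-circle. By the argument principle and (ii), it equals $2\pi N(r)+\mathcal{O}(r^{n-1})$. Hence
\begin{equation}
\label{eq_jensen}
I(r)=2\pi\int_{\sigma_0}^r\frac{N(t)}{t}\,dt+\mathcal{O}(r^{n-1}).
\end{equation}
Applying this at $2r$ and using (i), we get $N(r)\le Cr^n$. Moreover, \eqref{eq_jensen} gives $I(r)\ge-Cr^{n-1}$, and so by (i),
\begin{equation}
\label{eq_L1}
\int_{-\pi/2}^{\pi/2}\big|\log|f(re^{i\theta})|\big|\,d\theta\le Cr^n.
\end{equation}

Assume that the lower bound fails. Then $N(3r_k)/r_k^n\to0$ along some sequence $r_k\to\infty$. On the annulus $\mathcal{A}=\{1/3<|z|<3\}$, define
\[
u_k(z)=\begin{cases}r_k^{-n}\log|f(r_kz)|,&\Re z>0,\\0,&\Re z\le0.\end{cases}
\]
By \eqref{eq_L1}, the sequence $u_k$ is bounded in $L^1(\mathcal{A})$. Passing to a subsequence, we may assume that $u_k\to u$ in $\mathcal{D}'(\mathcal{A})$.

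Let $\phi\in C_0^\infty(\mathcal{A})$. Green's formula in the right half-plane gives
\[
\int u_k\Delta\phi=2\pi r_k^{-n}\sum_{\sigma\in\Sigma,\ f(\sigma)=0}\phi(\sigma/r_k)+\mathcal{O}(1/r_k).
\]
Indeed, on the imaginary axis $u_k$ has the boundary value $r_k^{-n}\Re g(r_kz)$. By the Cauchy--Riemann equations, its normal derivative is, up to sign, the tangential derivative of $r_k^{-n}\Im g(r_kz)$. After an integration by parts, both boundary terms are $\mathcal{O}(1/r_k)$ by (ii).

It follows that $u$ is harmonic in $\mathcal{A}$. As $u$ vanishes in the left half of $\mathcal{A}$, it vanishes identically. Now let $\chi\ge0$ be smooth, supported in $\{|z-1|<1/2\}$, radial about $z=1$, and of integral $1$. Since $u_k$ is subharmonic for $\Re z>0$, we get from (iii) that
\[
c\le u_k(1)\le\int u_k\chi\to0.
\]
This contradiction completes the proof.
\end{proof}

\section{Asymptotics of the regular Coulomb wave function}
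\label{app_asym}

The result below is the classical expansion of the Kummer function, truncated after a number of terms proportional to $\sigma$. We include a proof, since we need it uniformly in $a=Z/(2\sigma)$.

\begin{prop}
\label{prop_asym}
Let $\delta>0$. For all large $\sigma>0$ there is a polynomial $\Theta$, with $\Theta(0)=1$ and $|\Theta(w)|\le2$ for $|w|\le1/\delta$, such that
\[
\varphi_0(s,\sigma)=\frac{(2\sigma)^{a-1}}{\Gamma(1+a)}\,e^{\sigma s}s^a\big(\Theta(1/s)+\mathcal{O}(e^{-c\sigma})\big),
\]
uniformly for $s$ in compact subsets of $\{\Re s>\delta\}$.
\end{prop}

\begin{proof}
By Euler's integral for $M$,
\[
\varphi_0(s,\sigma)=\frac{se^{\sigma s}}{\Gamma(1+a)\Gamma(1-a)}\int_0^1e^{-2\sigma su}u^{-a}(1-u)^a\,du.
\]
Let $N=\lfloor\delta\sigma/2\rfloor$, and let $q(u)=\sum_{j<N}(-a)_ju^j/j!$ be the Taylor polynomial of $(1-u)^a$. The Taylor coefficients have modulus at most $1$. Hence
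\[
|(1-u)^a-q(u)|\le2u^N\quad\textrm{for }0\le u\le\tfrac12,\qquad|q(u)|\le2(2u)^N\quad\textrm{for }u\ge\tfrac12.
\]
We replace the integral above by $\int_0^\infty e^{-2\sigma su}u^{-a}q(u)\,du$. For $\Re s>\delta$, the error is at most
\[
Ce^{-\delta\sigma}+2\int_0^\infty e^{-2\delta\sigma u}(2u)^Nu^{-a}du\le Ce^{-\delta\sigma}+C\frac{(N+1)!}{(\delta\sigma)^N}\le Ce^{-c\sigma}.
\]
The new integral equals $\Gamma(1-a)(2\sigma s)^{a-1}\Theta(1/s)$, where
\[
\Theta(w)=\sum_{j<N}\frac{(-a)_j(1-a)_j}{j!}\Big(\frac{w}{2\sigma}\Big)^j.
\]
For $j<N$ we have $|(-a)_j(1-a)_j|/j!\le(j+1)!\le N^j$. Thus the $j$th term is at most $4^{-j}$ in modulus when $|w|\le1/\delta$. The proof is complete.
\end{proof}

\end{appendix}

\end{document}
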